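# Rigidification for all generalised algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ∞-category of space-valued models of any clan, and hence of any generalised algebraic theory, is the localisation of its category of fibrant strict simplicial models. This extends the theorem of Badzioch and Bergner, which allows no dependent sorts, and that of Leena Subramaniam, which allows no operations. We then settle Leena Subramaniam's rigidification conjecture, which uses a weaker notion of homotopy algebra. For that notion we give a necessary and sufficient condition for rigidification. It holds for categories, operads and weak ω-categories. It fails for strict n-categories with n ≥ 2, and for some theory over every signature that has a dependent sort.

## 1. Introduction

We write $\mathcal S$ for the ∞-category of spaces, $|K|$ for the space of a simplicial set $K$, and $\mathcal C[W^{-1}]$ for ∞-categorical localisation. We use [Lu] for basic facts about ∞-categories.

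### 1.1. The problem

A *clan* [Jo] is a small category $\mathcal T$ with a terminal object and a class of *display maps*. This class contains the isomorphisms and the maps to the terminal object, and is closed under composition. Pullbacks of display maps exist and are display maps. The contextual category of a generalised algebraic theory is a clan, whose display maps are the context projections up to isomorphism.

A *model* of $\mathcal T$ is a functor out of $\mathcal T$ that preserves the terminal object and pullbacks of display maps. Write $\mathrm{Mod}(\mathcal T)$, $s\mathrm{Mod}(\mathcal T)$ and $\mathrm{Mod}_\infty(\mathcal T)$ for models in sets, in the 1-category of simplicial sets, and in $\mathcal S$. A simplicial model is *fibrant* if it sends display maps to Kan fibrations. The subscript $f$ denotes fibrant objects.

The theories of [LS] are a special case. Let $C$ be a direct category whose slices are finite. Its objects are called *sorts*. Write $\partial c\subset c$ for the maximal proper subobject of the representable presheaf $c$. The classification theorem of [LS, §1.4] identifies the following data, any of which we call a *$C$-sorted theory*:

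* a finitary monad $T$ on the presheaf category $\widehat C$;
* the full subcategory $\Theta_T\subset\mathrm{Alg}(T)$ of free algebras $T\Gamma$ on finite presheaves, with the functor $\Gamma\mapsto T\Gamma$;
* a $C$-contextual category $D_T$.

Here $D_T=\mathcal A_T^{op}$, where $\mathcal A_T\subset \mathrm{Alg}(T)$ consists of the algebras built from the initial one by finitely many pushouts of maps $T\partial c\to Tc$.

For $X:\Theta_T^{op}\to\mathcal S$, let $UX$ be the presheaf of spaces $c\mapsto X(Tc)$. Call $X$ a *homotopy algebra* if
$$X(T\Gamma)\longrightarrow \mathrm{Map}(\Gamma,UX)\tag{1}$$
is an equivalence for every finite $\Gamma$. Homotopy algebras form an ∞-category $\mathcal H_T$. It is the ∞-category presented by the local flasque model structure on simplicial presheaves on $\Theta_T$ of [LS, §2.6].

A simplicial $T$-algebra $P$ is *Reedy fibrant* if each $P_c\to\mathrm{Hom}(\partial c,P_\bullet)$ is a Kan fibration. Its nerve $NP=\mathrm{Hom}(-,P_\bullet)$ is then a homotopy algebra. The conjecture of [LS, §2.6] asks for two things:

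* a model structure on $s\mathrm{Alg}(T)$ transferred from the Reedy structure on simplicial presheaves on $C$;
* that $N$ be a right Quillen equivalence.

It is posed for "suitable (perhaps for every?)" theories. The test cases named there are categories, planar coloured operads, and strict and weak ω-categories.

### 1.2. Previous results

Badzioch [Ba] and Bergner [Be] proved rigidification for finite product theories, that is, for discrete $C$. Leena Subramaniam [LS, §2.5] proved it for arbitrary $C$ when $T$ is the identity monad.

Rosický [Ro] treated enriched theories defined by limits with cofibrant weights. The weight for pullbacks is not cofibrant, so this does not cover clans. Horel [Ho] and Caviglia–Horel [CH] treated finite connected sketches, and [LS, §3.5] applies their method to opetopic algebras. That method needs connectedness and does not ask display maps to become fibrations.

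Frey [Fr] discusses $\mathrm{Mod}_\infty(\mathcal T)$ for clans and describes examples. Almeida [Al] studies a different strictification problem, comparing set-valued models with family-valued ones. I know of no previous rigidification theorem for arbitrary clans.

### 1.3. New results

Let $W$ denote the objectwise weak equivalences, or the sortwise ones in the case of algebras.

**Theorem A.** *For every clan $\mathcal T$, the functor $P\mapsto|P|$ induces an equivalence*
$$s\mathrm{Mod}(\mathcal T)_f[W^{-1}]\;\simeq\;\mathrm{Mod}_\infty(\mathcal T).$$
*More generally, for every small category $B$,*
$$\mathrm{Fun}(B,s\mathrm{Mod}(\mathcal T)_f)[W^{-1}]\simeq \mathrm{Fun}(B,\mathrm{Mod}_\infty(\mathcal T)).$$
*In particular, $s\mathrm{Alg}(T)_f[W^{-1}]\simeq\mathrm{Mod}_\infty(D_T)$ for every $C$-sorted theory $T$.*

The presentations $\Theta_T$ and $D_T$ have the same models in sets. The conjecture turns out to ask whether they have the same models in spaces. Let $\rho:\mathrm{Mod}_\infty(D_T)\to\mathcal H_T$ be restriction along $\Theta_T\subset\mathcal A_T$.

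**Theorem B.** *For a $C$-sorted theory $T$, the following are equivalent.*

1. *$N:s\mathrm{Alg}(T)_f[W^{-1}]\to\mathcal H_T$ is an equivalence.*
2. *Every homotopy algebra is equivalent to the nerve of a Reedy fibrant simplicial algebra.*
3. *$\rho$ is an equivalence.*
4. *$\rho$ is essentially surjective.*
5. *Every object built from the initial object of $\mathcal H_T$ by finitely many pushouts in $\mathcal H_T$ of maps $T\partial c\to Tc$ takes values in sets.*

We call such a theory *rigidifiable*.

**Theorem C.**

1. *$T$ is rigidifiable if its unit is bijective at every sort that is the domain of a non-identity map. This covers categories, groupoids, planar coloured operads and the opetopic algebras of [LS, §3.3].*
2. *Every theory without equations (§5) is rigidifiable. This covers weak ω-categories and weak ω-groupoids over any Grothendieck–Maltsiniotis coherator.*
3. *The theory of strict $n$-categories is not rigidifiable for $2\le n\le\omega$.*
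4. *All $C$-sorted theories are rigidifiable if and only if $C$ is discrete. For every other $C$ there is a counterexample with two operations and two equations.*

These results concern ∞-categorical localisations because the requested model structure need not exist. Their consequences for model structures are as follows.

**Proposition D.**

1. *If the transferred model structure exists and $T$ is rigidifiable, then $N$ is a right Quillen equivalence.*
2. *If $T$ is not rigidifiable, then no model structure on $s\mathrm{Alg}(T)$ makes $N$ a right Quillen equivalence to the local flasque structure.*
3. *The transferred model structure does not exist for the theory of categories.*

Part 1 and Theorem C(1) recover the theorems of Badzioch–Bergner and of [LS, §2.5].

## 2. A recognition theorem

We use the following form of Cisinski's approximation theorem [Ci, Prop. 7.6.15]; see also [NU, Prop. 6.6].

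**Approximation theorem.** *Let $\mathcal C$ be a category of cofibrant objects in Brown's sense, and $\mathcal H$ an ∞-category with finite colimits. Let $R:\mathcal C\to\mathcal H$ preserve the initial object and pushouts along cofibrations. Suppose that:*

* *a map $f$ is a weak equivalence if and only if $Rf$ is an equivalence;*
* *every map $RP\to Y$ factors as $Rf:RP\to RP'$, for some $f:P\to P'$, followed by an equivalence.*

*Then $R$ exhibits $\mathcal H$ as the localisation of $\mathcal C$ at its weak equivalences.*

### 2.1. Cellular functors

Let $M$ be a locally finitely presentable category, and $I$ a set of maps between finitely presentable objects. A *cell attachment* is a pushout of a map in $I$. A *cofibration* is a retract of a transfinite composite of cell attachments. We assume that the domains of the maps in $I$ are cofibrant.

Let $\mathcal H$ be a cocomplete, locally small ∞-category. Call $F:M\to\mathcal H$ *cellular* if it preserves the initial object, filtered colimits, and the pushout of every span
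$$B\xleftarrow{\ i\ }A\longrightarrow X\tag{2}$$
with $i\in I$ and $X$ cofibrant.

**Lemma 2.1.**

1. *Let $\mathcal A\subset M$ be a full subcategory of finitely presentable objects that contains the initial object and is closed under cell attachments. Suppose $F$ preserves the initial object, filtered colimits, and the pushouts (2) with $i\in I$ and $X\in\mathcal A$. Then $F$ is cellular.*
2. *A cellular functor preserves the pushout (2) whenever $A$ and $X$ are cofibrant and $i$ is any cofibration. It also preserves coproducts of cofibrant objects.*

*Proof.* (1) The functor $\mathrm{Ind}(\mathcal A)\to M$ is fully faithful and preserves filtered colimits. Its image $\mathcal F$ is therefore closed under filtered colimits and retracts.

Let $X=\mathrm{colim}\,X_t$ be a directed colimit of objects of $\mathcal A$. A map $A\to X$ factors through some $X_{t_0}$, and
$$B\sqcup_AX=\mathrm{colim}_{t\ge t_0}\,B\sqcup_AX_t.$$
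So this pushout lies in $\mathcal F$ and is preserved by $F$. Thus $\mathcal F$ is also closed under cell attachments, and it contains every cofibrant object. (Compare [MRV] and [Fr].)

(2) First let $i$ be a transfinite composite of cell attachments $A_\alpha\to A_{\alpha+1}$, and put $X_\alpha=A_\alpha\sqcup_AX$. The functor $F$ preserves the attachment of the $\alpha$-th cell both to $A_\alpha$ and to $X_\alpha$. By cancellation it preserves the pushout $X_{\alpha+1}=A_{\alpha+1}\sqcup_{A_\alpha}X_\alpha$. Paste these squares, using filtered colimits at limit stages.

A general cofibration is a retract under $A$ of such a composite, and a retract of a pushout square is a pushout square. Finally, coproducts are filtered colimits of iterated pushouts over the initial object. ∎

### 2.2. Simplicial objects

Let $sM=\mathrm{Fun}(\Delta^{op},M)$, with $M$ embedded as the constant objects. For a simplicial set $K$, put $(K\otimes P)_n=\coprod_{K_n}P_n$. For $A\in M$, put $P(A)=\mathrm{Hom}(A,P_\bullet)$. Maps $K\otimes A\to P$ correspond to maps $K\to P(A)$.

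Using the pushout product $\square$, set
$$I_\Delta=\{(\partial\Delta^n\subset\Delta^n)\,\square\, i\},\qquad J_\Delta=\{(\Lambda^n_k\subset\Delta^n)\,\square\, i\}\qquad(i\in I).$$
The cofibrations of $sM$ are those generated by $I_\Delta$. In each degree, a map of $I_\Delta$ is a pushout of a coproduct of copies of $i$. Hence cofibrations are degreewise cofibrations.

By the usual pushout-product argument, the pushout product of a monomorphism of simplicial sets with a cofibration is a cofibration. In particular, the maps of $J_\Delta$ are cofibrations between cofibrant objects.

Call $P$ *fibrant* if it has the extension property for $J_\Delta$. Equivalently, $P(B)\to P(A)$ is a Kan fibration for every $A\to B$ in $I$, and hence for every cofibration of $M$. In that case $P(A)$ is a Kan complex for all cofibrant $A$.

Given $F:M\to\mathcal H$, define
$$R:sM\to\mathcal H,\qquad RP=\mathrm{colim}_{[n]\in\Delta^{op}}FP_n .$$
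For $g\in M$ there is a canonical map $\theta_P:|P(g)|\to\mathrm{Map}(Fg,RP)$, natural in $P$.

**Theorem 2.2.** *Let $G$ be a set of finitely presentable cofibrant objects of $M$. Assume that:*

* *(a) $F$ is cellular;*
* *(b) the functors $\mathrm{Map}(Fg,-)$, for $g\in G$, jointly detect equivalences;*
* *(c) $\theta_P$ is an equivalence for all fibrant $P$ and all $g\in G$.*

*Let $W$ consist of the maps $P\to Q$ such that $P(g)\to Q(g)$ is a weak equivalence for all $g\in G$. Then $R$ induces an equivalence $(sM)_f[W^{-1}]\simeq\mathcal H$.*

*Proof.* Let $W_R$ be the class of maps inverted by $R$. By (b) and (c), it agrees with $W$ on fibrant objects.

**Step 1: cofibrant objects.** The functor $R$ preserves the initial object and filtered colimits. By Lemma 2.1(2), applied degreewise, its restriction to cofibrant objects preserves coproducts and pushouts along cofibrations. For cofibrant $P$, siftedness of $\Delta^{op}$ gives natural equivalences
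$$R(K\otimes P)\simeq \mathrm{colim}_n\coprod_{K_n}FP_n\simeq |K|\otimes RP.\tag{3}$$
It follows that $R$ inverts the maps of $J_\Delta$. Hence it inverts every relative $J_\Delta$-cell complex with cofibrant domain.

Formula (3) also shows that $P\sqcup P\to\Delta^1\otimes P\to P$ is a cofibration followed by a map in $W_R$. Among cofibrant objects, cofibrations in $W_R$ are stable under pushout, because $R$ preserves those pushouts. So the cofibrant objects form a category of cofibrant objects $(sM)_c$, with weak equivalences $W_R$.

**Step 2: the approximation property.** Let $P^0$ be cofibrant and let $u_0:RP^0\to Y$ be a map. Put
$$\Lambda=J_\Delta\cup\{\partial\Delta^n\otimes g\to\Delta^n\otimes g: n\ge0,\ g\in G\}.$$
These are cofibrations between finitely presentable cofibrant objects.

Suppose $u_k:RP^k\to Y$ has been constructed. Consider the set of triples consisting of:

* a map $j:A\to B$ in $\Lambda$;
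* a map $f:A\to P^k$;
* a class $[v]\in\pi_0\mathrm{Map}_{RA/}(RB,Y)$, where $Y$ lies under $RA$ by $u_k\circ Rf$.

Form $P^{k+1}$ by attaching one copy of $B$ along $f$ for each triple. By Step 1, $R$ preserves this pushout. So $u_k$ and chosen representatives $v$ define an extension $u_{k+1}:RP^{k+1}\to Y$ of $u_k$.

Let $P=\mathrm{colim}_kP^k$. This object is cofibrant, and the $u_k$ induce $u:RP\to Y$. Every map $A\to P$ factors through some $P^k$, which gives the following property.

> **(L)** Let $j:A\to B$ be in $\Lambda$, let $f:A\to P$ be a map, and let $v:RB\to Y$ be a map under $RA$. Then there is $\bar f:B\to P$ with $\bar fj=f$ and $u\circ R\bar f\simeq v$ under $RA$.

If $j\in J_\Delta$, then $Rj$ is an equivalence, so such a $v$ always exists. Hence $P$ is fibrant.

Now let $g\in G$ and put $\varphi=u_*\theta_P:|P(g)|\to\mathrm{Map}(Fg,Y)$. Suppose $f:K\otimes g\to P$ corresponds to $f^\flat:K\to P(g)$. By (3) and naturality of $\theta$, the map $u\circ Rf$ is adjoint to $\varphi\circ|f^\flat|$.

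So (L) has the following consequence. Take a map $\partial\Delta^n\to P(g)$ and an extension over $|\Delta^n|$ of its image under $\varphi$. Then there is a filler $\Delta^n\to P(g)$ whose image is homotopic to that extension relative to the boundary. Since $P(g)$ is a Kan complex, this says that $\varphi$ is an equivalence. By (c) and (b), $u$ is an equivalence.

The approximation theorem now gives $(sM)_c[W_R^{-1}]\simeq\mathcal H$.

**Step 3: fibrant objects.** Let $(sM)_{cf}$ consist of the objects that are both cofibrant and fibrant. The small object argument for $J_\Delta$ gives a functor $(sM)_c\to(sM)_{cf}$ with a natural map from the identity. This map lies in $W_R$ by Step 1.

The small object argument for $I_\Delta$ gives a functorial cofibrant replacement $P'\to P$ with the right lifting property for all cofibrations. If $P$ is fibrant, so is $P'$. Each $P'(g)\to P(g)$ is a trivial Kan fibration, so the replacement map lies in $W$.

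Thus both inclusions $(sM)_c\supset(sM)_{cf}\subset(sM)_f$ become equivalences after inverting $W_R$. ∎

## 3. Proof of Theorem A

Take $M=\mathrm{Mod}(\mathcal T)$ and $\mathcal H=\mathrm{Mod}_\infty(\mathcal T)$, and let $F$ be the inclusion. Each is an accessible reflective subcategory of its functor category and is closed under filtered colimits. Hence $M$ is locally finitely presentable, $\mathcal H$ is presentable, and $F$ preserves filtered colimits.

Let $G=\mathcal A$ consist of the representable models $y\Gamma=\mathcal T(\Gamma,-)$. Let $I$ consist of the maps $y\Gamma\to y\Gamma'$ induced by display maps $\Gamma'\to\Gamma$, as in [Fr]. The fibrant objects of $sM$ are then exactly the fibrant simplicial models.

By the Yoneda lemma, $y1$ is initial both in $M$ and in $\mathcal H$, and $y$ sends pullbacks of display maps to pushouts in both. So $\mathcal A$ is closed under cell attachments and $F$ preserves them. Representables are finitely presentable. They are cofibrant because $\Gamma\to1$ is a display map. Lemma 2.1(1) now gives (a), and the Yoneda lemma gives (b).

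Let $P$ be fibrant. The colimit of $P_\bullet$ in $\mathrm{Fun}(\mathcal T,\mathcal S)$ is $|P|$. Pullbacks of Kan fibrations are homotopy pullbacks, so $|P|$ lies in $\mathcal H$. Therefore $RP=|P|$, and (c) is again the Yoneda lemma. Theorem 2.2 gives the first assertion.

For diagrams, apply Theorem 2.2 to $F^B:M^B\to\mathcal H^B$. Use the maps $b_!i$ and the objects $b_!g$, where $b_!A=\coprod_{B(b,-)}A$. The maps $b_!i$ are objectwise cofibrations between objectwise cofibrant diagrams, so all cofibrant diagrams are objectwise cofibrant. Lemma 2.1(2) therefore gives (a). It also shows that $F^B(b_!g)$ is the left Kan extension of $Fg$ along $\{b\}\to B$. Fibrancy, (b) and (c) thus reduce to their objectwise versions.

The last assertion follows from Lemma 4.1 below. ∎

## 4. Dependently sorted theories

We use two facts from [LS, §§1.1–1.3].

First, the finite presheaves on $C$ are exactly the finite cell complexes for the maps $\partial c\to c$. These maps are monomorphisms, so their pushouts remain pushouts of presheaves of spaces. By induction on dimension and then on the number of cells, condition (1) is equivalent to the following: $X(T\varnothing)\simeq *$, and $X(T-)$ sends cell attachments of finite presheaves to pullbacks. In particular, $\mathcal H_T$ is presentable, and its limits and filtered colimits are objectwise.

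Second, the nerve identifies $\mathrm{Alg}(T)$ with the full subcategory of set-valued objects of $\mathcal H_T$. We treat this as an inclusion. It preserves the initial object and filtered colimits.

On $\mathrm{Alg}(T)$ we use $I=\{T\partial c\to Tc\}$. We write $Y[c]$ for a cell attachment along a map $\partial c\to Y$. The fibrant simplicial objects are the Reedy fibrant algebras.

**Lemma 4.1.** *The functor $Y\mapsto\mathrm{Hom}(-,Y)$ is an equivalence $\mathrm{Alg}(T)\simeq\mathrm{Mod}(D_T)$. It identifies Reedy fibrant simplicial algebras with fibrant simplicial models. Between these, sortwise and objectwise weak equivalences agree.*

*Proof.* The functor is fully faithful because $\mathcal A_T$ contains the dense subcategory $\Theta_T$. A model $X$ restricts on $\Theta_T$ to the nerve of an algebra $Y$. Restriction gives a natural map $X(A)\to\mathrm{Hom}(A,Y)$. It is bijective on $\Theta_T$, hence on $\mathcal A_T$ by induction on cells. This proves essential surjectivity.

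Display maps are finite composites of pullbacks of the duals of the maps in $I$. This gives the claim about fibrancy.

For fibrant $P$, the pullback $P(A[c])=P(A)\times_{P(T\partial c)}P(Tc)$ is a homotopy pullback. Induction shows that a sortwise weak equivalence is a weak equivalence first at each $T\Gamma$, and then at each $A\in\mathcal A_T$. ∎

**Proof of Theorem B.** Under the equivalence of Theorem A, $N$ becomes $\rho$. Hence (1)⇔(3) and (2)⇔(4), and clearly (3)⇒(4). Rosický has a parallel list of four conditions in his setting [Ro, Thm 5.1].

(4)⇒(5). The functor $\rho$ preserves limits and filtered colimits, so it has a left adjoint $\lambda$. By Yoneda, $\lambda$ restricts on $\Theta_T$ to the embedding $\mathcal A_T\to\mathrm{Mod}_\infty(D_T)$. That embedding is fully faithful and preserves cell attachments.

Let $Z$ be as in (5). By induction $\lambda Z$ is representable, so $\rho\lambda Z$ is set-valued. By (4), $Z$ lies in the image of $\rho$. The triangle identity then makes $Z$ a retract of $\rho\lambda Z$, so $Z$ is set-valued.

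(5)⇒(1). If a pushout in $\mathcal H_T$ of algebras is set-valued, it is also the pushout in $\mathrm{Alg}(T)$. By (5) and induction on cells, the inclusion $\mathrm{Alg}(T)\subset\mathcal H_T$ preserves cell attachments to objects of $\mathcal A_T$. Lemma 2.1(1) shows that
$$\mathrm{Alg}(T)\subset\mathcal H_T\ \text{ is cellular.}\tag{4}$$
Take $G$ to be the objects of $\Theta_T$. Conditions (b) and (c) of Theorem 2.2 follow from Yoneda exactly as in §3. That theorem gives (1). ∎

**Proof of Theorem C(1).** The presheaf $\partial c$ is supported on sorts that are domains of non-identity maps. So every map $\partial c\to T\Gamma$ factors through $\Gamma$, and $(T\Gamma)[c]=T(\Gamma\sqcup_{\partial c}c)$. Hence $\mathcal A_T=\Theta_T$, and every cell attachment comes from one of finite presheaves. Thus $\rho$ is an equivalence. ∎

**Proof of Proposition D.** By [LS, §§2.5–2.6], a flasque (trivial) fibration is an objectwise (trivial) Kan fibration whose restriction to $C$ is a Reedy (trivial) fibration. The localising maps have cofibrant ends and corepresent the maps (1).

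(1) The functor $N$ sends Reedy (trivial) fibrations to flasque (trivial) fibrations. Its left adjoint sends the localising maps to isomorphisms. So $N$ is right Quillen for the local structure. Its derived functor is the equivalence of Theorem B(1).

(2) If $N$ is right Quillen, every fibrant algebra is Reedy fibrant. If $N$ is a Quillen equivalence, every homotopy algebra is equivalent to the nerve of a fibrant algebra. This is condition (2) of Theorem B.

(3) Define a simplicial object $P$ in categories as follows. Its simplicial set of objects is $\{x\}\sqcup\Delta^1\sqcup\{z\}$. In each degree it has exactly two non-identity arrows, $f:x\to0$ and $g:1\to z$, where $0$ and $1$ are the degeneracies of the two vertices. These arrows are not composable.

The transferred structure would give a sortwise weak equivalence $w:P\to Q$ with $Q$ Reedy fibrant. Lift the edge from $(wx,w0)$ to $(wx,w1)$ along the source-target fibration, starting at $wf$. This gives an arrow $wx\to w1$. Composing with $wg$ gives an arrow $wx\to wz$. But no component of the space of arrows of $P$ lies over the pair of components $([x],[z])$. This is a contradiction. ∎

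## 5. Theories without equations

An *operation* $o$ over $T$ consists of a finite presheaf $\Gamma_o$, a sort $c_o$, and a map $\sigma_o:\partial c_o\to T\Gamma_o$. Put $A_o=T\Gamma_o$ and $B_o=A_o[c_o]$, with the cell attached along $\sigma_o$.

The *free extension* $T'$ of $T$ by a set of operations has the following algebras. They are the $T$-algebras $Y$ equipped, for each $o$, with a section of
$$\mathrm{Hom}(B_o,Y)\to\mathrm{Hom}(A_o,Y).$$
Morphisms preserve the sections.

A theory $T$ is *without equations* if $\mathrm{Alg}(T)=\lim_n\mathrm{Alg}(T_n)$ over $\widehat C$, where $T_0$ is the identity monad and each $T_{n+1}$ is a free extension of $T_n$. A coherator is built by freely adjoining fillers for parallel pairs of cells in countably many stages [Ma], so its theory is of this kind; see [Bo].

We carry the following property through the induction.

> **(M)** Every cofibration of algebras with cofibrant domain is a monomorphism.

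**Proposition 5.1.** *If $T$ is rigidifiable and satisfies (M), the same holds for every free extension $T'$ of $T$.*

*Proof.* **Step 1: cell attachments for $T'$.** We use the construction of free algebraic injectives from [Ni] and [Bo].

A *marked algebra* $(Z,\Sigma)$ is a $T$-algebra $Z$ with sets $\Sigma_o$ and maps $\Sigma_o\to\mathrm{Hom}(B_o,Z)$. Morphisms are compatible maps of algebras and of sets. Call a marked algebra *partial* if every composite $\Sigma_o\to\mathrm{Hom}(A_o,Z)$ is injective. A $T'$-algebra $Y$ is the same as a marked algebra $(Y,\Sigma^Y)$ for which these composites are bijective.

Let $(Z_0,\Sigma^0)$ be partial, with $Z_0$ cofibrant. Given $(Z_k,\Sigma^k)$, attach a marked copy of $B_o$ along each map $A_o\to Z_k$ that does not come from $\Sigma_o^k$. Call the result $(Z_{k+1},\Sigma^{k+1})$. Then $\Sigma^{k+1}_o\cong\mathrm{Hom}(A_o,Z_k)$. By (M), the map $Z_k\to Z_{k+1}$ is a monomorphism, so the result is again partial.

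Since $A_o$ is finitely presentable, the colimit $Z^\sharp$ is a $T'$-algebra. A marked map from $(Z_0,\Sigma^0)$ to a $T'$-algebra extends uniquely over each stage. So $Z^\sharp$ is the free $T'$-algebra on $(Z_0,\Sigma^0)$. Moreover, $Z_0\to Z^\sharp$ is a cofibration of $T$-algebras. We need two instances:

* The initial $T'$-algebra is $(T\varnothing,\varnothing)^\sharp$.
* Let $Y$ be a $T'$-algebra that is cofibrant as a $T$-algebra. Its cell attachment $Y[c]'$ in $\mathrm{Alg}(T')$ is $(Y[c],\Sigma^Y)^\sharp$. The marked algebra $(Y[c],\Sigma^Y)$ is partial by (M).

The forgetful functor preserves filtered colimits and retracts. By transfinite induction, it sends cofibrant objects to cofibrant objects, and cofibrations between them to cofibrations. Hence $T'$ satisfies (M).

**Step 2: extending a homotopy algebra.** Let $V:\mathcal H_{T'}\to\mathcal H_T$ be restriction along $\Theta_T\to\Theta_{T'}$. For $X\in\mathcal H_{T'}$ and a $T$-algebra $Z$, put
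$$X\langle Z\rangle=\mathrm{Map}_{\mathcal H_T}(Z,VX).$$
Since $T$ is rigidifiable, (4) holds. Therefore
$$X\langle A_o\rangle\simeq X(T'\Gamma_o),\qquad X\langle B_o\rangle\simeq X(T'\Gamma_o)\times_{X(T'\partial c_o)}X(T'c_o).$$
The operation $o$ defines a map $T'c_o\to T'\Gamma_o$ extending $\sigma_o$. This gives a section $s_o$ of the restriction map $p_o:X\langle B_o\rangle\to X\langle A_o\rangle$, natural in $X$. When $X$ is a $T'$-algebra, $s_o$ is its defining section.

Fix $X$. Define a contravariant functor from marked algebras to spaces by
$$\Phi(Z,\Sigma)=X\langle Z\rangle\times_{\prod_oX\langle B_o\rangle^{\Sigma_o}}\prod_oX\langle A_o\rangle^{\Sigma_o}.$$
The left map restricts to the marked cells. The right map is given by the $s_o$.

Let $Y$ be a $T'$-algebra, so that $\Sigma^Y_o=Y\langle A_o\rangle$. Naturality of $s_o$ gives a commutative square, natural in $Y$:
$$\begin{array}{ccc}\mathrm{Map}_{\mathcal H_{T'}}(Y,X)&\longrightarrow&\prod_o\mathrm{Map}(Y\langle A_o\rangle,X\langle A_o\rangle)\\ \downarrow&&\downarrow\\ X\langle Y\rangle&\longrightarrow&\prod_o\mathrm{Map}(Y\langle A_o\rangle,X\langle B_o\rangle).\end{array}$$
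We obtain a natural map $\alpha_Y:\mathrm{Map}_{\mathcal H_{T'}}(Y,X)\to\Phi(Y)$. It lies over $X\langle Y\rangle$, and hence over $\mathrm{Map}(UY,UX)$.

**Step 3: $\Phi$ inverts $(Z_0,\Sigma^0)\to Z^\sharp$.** Let $\mathbf A$ and $\mathbf B$ be the products of the spaces $X\langle A_o\rangle$ and $X\langle B_o\rangle$ over the cells attached at stage $k$. By (4) and Lemma 2.1(2), $X\langle Z_{k+1}\rangle\simeq X\langle Z_k\rangle\times_{\mathbf A}\mathbf B$. Consequently
$$\Phi(Z_{k+1},\Sigma^{k+1})\simeq\Phi(Z_k,\Sigma^k)\times_{\mathbf A}\mathbf B\times_{\mathbf B}\mathbf A .$$
The projection to $\Phi(Z_k,\Sigma^k)$ is a base change of $ps\simeq\mathrm{id}_{\mathbf A}$, so it is an equivalence. The claim follows because $\Phi$ sends sequential colimits to limits.

**Step 4: conclusion.** Apply Step 3 to the two instances in Step 1, and use (4) once more for $Y[c]$. For $Y\in\mathcal A_{T'}$ we obtain
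$$\Phi(T'\varnothing)\simeq *,\qquad \Phi(Y[c]')\simeq\Phi(Y)\times_{\mathrm{Map}(\partial c,UX)}\mathrm{Map}(c,UX).\tag{5}$$
By induction on cells, $\Phi(T'\Gamma)\to\mathrm{Map}(\Gamma,UX)$ is an equivalence for every finite $\Gamma$. By (1), $\alpha_{T'\Gamma}$ is then an equivalence. So $\Phi$ restricts to $X$ on $\Theta_{T'}$.

Taking $\Gamma=\partial c$ and $\Gamma=c$, we see that (5) says that $\Phi|_{\mathcal A_{T'}}$ is a model of $D_{T'}$. Thus $\rho$ is essentially surjective, and $T'$ is rigidifiable by Theorem B. ∎

**Proof of Theorem C(2).** The identity monad satisfies (M), and it is rigidifiable by Theorem C(1). By Proposition 5.1, every $T_n$ is rigidifiable.

Let $L_{n,m}:\mathrm{Alg}(T_n)\to\mathrm{Alg}(T_m)$ and $L_n:\mathrm{Alg}(T_n)\to\mathrm{Alg}(T)$ be the free functors. The forgetful functors preserve filtered colimits, so $L_nY=\mathrm{colim}_mL_{n,m}Y$ on underlying $T_n$-algebras. For $A,Y\in\mathcal A_{T_n}$, finite presentability gives
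$$\mathrm{Hom}(L_nA,L_nY)=\mathrm{colim}_m\mathrm{Hom}(L_{n,m}A,L_{n,m}Y).$$
In particular, every attaching map is defined at a finite stage. By induction on cells, so is every object of $\mathcal A_T$ and every cell attachment square in it.

Thus $\Theta_T\simeq\mathrm{colim}\,\Theta_{T_n}$ and $\mathcal A_T\simeq\mathrm{colim}\,\mathcal A_{T_n}$ as ∞-categories. The conditions defining homotopy algebras and models can be checked at the finite stages. So $\rho$ for $T$ is the limit of the equivalences $\rho$ for the $T_n$. ∎

## 6. Counterexamples

### 6.1. Strict higher categories: proof of Theorem C(3)

We adapt the classical Eckmann–Hilton obstruction. Let $T$ be the strict $n$-category monad on $n$-globular sets, with $2\le n\le\omega$.

For a strict $n$-category $A$, discard the cells of dimension above 2 and take nerves of the hom-categories. This gives a simplicial object $A_\bullet$ in categories. Put $\mathsf BA=\mathrm{colim}_q|\mathrm{nerve}(A_q)|$.

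Let $A=T\Gamma$. Its underlying 2-category is free on $\Gamma_{\le2}$. If $E$ is the free category on the graph $\Gamma_2\rightrightarrows\Gamma_1$, then $A_q$ is the free category on the graph $\mathrm{nerve}(E)_q\rightrightarrows\Gamma_0$. The inclusion of a graph into the nerve of its free category is a weak equivalence [DK, §2]. Applying this twice gives, naturally in $\Gamma$,
$$\mathsf BT\Gamma\simeq\mathrm{coeq}\big(\mathrm{coeq}(\Gamma_2\rightrightarrows\Gamma_1)\rightrightarrows\Gamma_0\big),$$
with coequalisers taken in $\mathcal S$. The right side preserves the initial object and sends cell attachments to pushouts. Hence
$$X=\mathrm{Map}(\mathsf B(-),S^4)$$
is a homotopy algebra.

For the 2-globe $c$, the map $\mathsf BT\partial c\to \mathsf BTc$ is $S^1\to *$. So every fibre of $X(Tc)\to X(T\partial c)$ is $\Omega^2S^4$.

Suppose $X\simeq NQ$ with $Q$ Reedy fibrant, and choose a vertex $x$ in its space of objects. The strict fibre over $(1_x,1_x)$ then has the homotopy type of $\Omega^2S^4$. By Eckmann–Hilton it is a simplicial commutative monoid. Being connected, it is weakly equivalent to a product of Eilenberg–Mac Lane spaces [Ha, Cor. 4K.7].

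In such a product, precomposition with the Hopf map is zero as a map $\pi_2\to\pi_3$. For $\Omega^2S^4$ it is the nonzero map $\pi_4S^4\to\pi_5S^4$. This is a contradiction. ∎

### 6.2. Every dependent signature: proof of Theorem C(4)

If $C$ is discrete, Theorem C(1) applies to every $T$.

Otherwise, choose $c$ minimal among the sorts that receive a non-identity map, and fix such a map $d:e\to c$. By minimality, the domain of a non-identity map to $c$ receives no non-identity maps. Hence $\partial c=\coprod_{e'\to c}e'$, indexed by the non-identity maps to $c$.

**The theory.** A $T$-algebra is a presheaf $A$ with a constant $a\in A_e$ and an operation $m:A_c\times A_e\to A_e$ satisfying
$$m(b,db)=a,\qquad m(b,a)=a.$$
Here $db$ is the restriction of $b$ along $d$.

The free algebra $T\Gamma$ agrees with $\Gamma$ away from $e$. At $e$ it is defined inductively by
$$(T\Gamma)_e=\Gamma_e\sqcup\{a\}\sqcup S,\qquad S=\{(b,y):b\in\Gamma_c,\ y\in(T\Gamma)_e\setminus\{db,a\}\}.$$
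The operation $m$ sends a pair in $S$ to itself and every other pair to $a$. Note that $db\ne a$ in a free algebra, so the two equations never overlap there.

**A homotopy algebra.** For an algebra $A$, define a groupoid $X(A)$ as follows.

* Objects are functions $\phi:A_c\times A_e\to\mathbb Z/2$ with $\phi(b,db)=0$ and $\phi(b,a)=1$ for all $b$.
* Morphisms $\phi\to\phi'$ are functions $u:A_e\to\mathbb Z/2$ with $u(a)=0$ and $\phi'-\phi=u\circ m$. They compose by addition.

Precomposition makes $X$ a strict contravariant functor.

For $A=T\Gamma$, an object is an arbitrary function on $S$. A morphism between two given objects is determined on $S\sqcup\{a\}$ and arbitrary on $\Gamma_e$. So $u\mapsto u|_{\Gamma_e}$ defines an equivalence, natural in $\Gamma$,
$$X(T\Gamma)\simeq \mathrm{Map}(\Gamma_e,K(\mathbb Z/2,1)).\tag{6}$$
Thus $X$ restricts to a homotopy algebra on $\Theta_T$.

**An invariant.** Let $b$ and $y$ be the generators of $T(c\sqcup e)$. Define maps
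$$Te\xrightarrow{\ \mu\ }T(c\sqcup e)\overset{r}{\underset{s}{\rightrightarrows}}Tc .$$
The map $\mu$ picks out $m(b,y)$. Both $r$ and $s$ fix $b$, while $r(y)=db$ and $s(y)=a$. The equations give $r\mu=s\mu$.

Consider the following property of a strict presheaf of groupoids $Z$ on $\Theta_T$.

> **(∗)** There are $\xi\in Z(Tc)$ and $\gamma:r^*\xi\to s^*\xi$ such that $\mu^*\gamma$ is an identity.

This property is invariant under objectwise equivalences $f:Z\to Z'$. It clearly passes from $Z$ to $Z'$. Conversely, let $(\xi',\gamma')$ be a witness in $Z'$, and choose an isomorphism $\beta:f\xi\to\xi'$. Since $r\mu=s\mu$, the morphism $(s^*\beta)^{-1}\gamma'(r^*\beta)$ is a witness at $f\xi$. It lifts to a witness in $Z$ by full faithfulness.

Taking fundamental groupoids, (∗) is invariant under zigzags of objectwise weak equivalences of simplicial presheaves. By [Lu, Prop. 4.2.4.4], it is therefore invariant under equivalence in $\mathcal H_T$.

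**$X$ fails (∗).** Any morphism $u:r^*\phi\to s^*\phi$ satisfies
$$u(m(b,y))=\phi(b,a)-\phi(b,db)=1.$$
So $\mu^*u$ is not an identity.

**A rigidification would satisfy (∗).** Suppose $X\simeq NQ$ with $Q$ Reedy fibrant. Since $(\partial c)_e=c_e$, formula (6) shows that the Kan fibration
$$Q_c\to Q(T\partial c)=\prod_{e'\to c}Q_{e'}$$
is a weak equivalence with nonempty target. The target has a vertex whose $d$-coordinate is $a$. Lift it to a vertex $\xi\in Q_c$. Then $d\xi=a$, so $r^*\xi=s^*\xi$, and the identity morphism witnesses (∗).

This contradiction shows that $T$ is not rigidifiable. ∎

## References

* [Al] D. Almeida, *A categorical model structure for generalized algebraic theories*, arXiv:2608.27667.
* [Ba] B. Badzioch, *Algebraic theories in homotopy theory*, Ann. of Math. 155 (2002).
* [Be] J. Bergner, *Rigidification of algebras over multi-sorted theories*, Algebr. Geom. Topol. 6 (2006).
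* [Bo] J. Bourke, *Iterated algebraic injectivity and the faithfulness conjecture*, Higher Structures 4 (2020).
* [CH] G. Caviglia and G. Horel, *Rigidification of higher categorical structures*, Algebr. Geom. Topol. 16 (2016).
* [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge Univ. Press, 2019.
* [DK] W. Dwyer and D. Kan, *Simplicial localizations of categories*, J. Pure Appl. Algebra 17 (1980).
* [Fr] J. Frey, *Duality for clans: an extension of Gabriel–Ulmer duality*, arXiv:2308.11967.
* [Ha] A. Hatcher, *Algebraic Topology*, Cambridge Univ. Press, 2002.
* [Ho] G. Horel, *A model structure on internal categories in simplicial sets*, Theory Appl. Categ. 30 (2015).
* [Jo] A. Joyal, *Notes on clans and tribes*, arXiv:1710.10238.
* [LS] C. Leena Subramaniam, *From dependent type theory to higher algebraic structures*, PhD thesis, Université de Paris, 2021, arXiv:2110.02804.
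* [Lu] J. Lurie, *Higher Topos Theory*, Princeton Univ. Press, 2009.
* [Ma] G. Maltsiniotis, *Grothendieck ∞-groupoids, and still another definition of ∞-categories*, arXiv:1009.2331.
* [MRV] M. Makkai, J. Rosický and L. Vokřínek, *On a fat small object argument*, Adv. Math. 254 (2014).
* [Ni] T. Nikolaus, *Algebraic models for higher categories*, Indag. Math. 21 (2011).
* [NU] H. K. Nguyen and T. Uemura, *∞-type theories*, arXiv:2205.00798.
* [Ro] J. Rosický, *Rigidification of algebras over essentially algebraic theories*, arXiv:1206.0422.
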